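\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\partial}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Soliton resolution for the 2D Zakharov-Kuznetsov equation]
{Failure of finite soliton resolution for the Zakharov-Kuznetsov equation in two space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Zakharov-Kuznetsov equation, soliton resolution, scattering}
\subjclass[2020]{Primary 35Q53, Secondary 35B40, 35P25}

\begin{document}

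\begin{abstract}
We study the two dimensional Zakharov-Kuznetsov equation with smooth localized data of any size. We prove that if the solution decomposes into finitely many solitons with distinct speeds and a free wave, then the free wave is zero. Hence this form of soliton resolution fails for all localized data outside countably many hyperplanes, and a resolution with distinct speeds and nonzero radiation must contain infinitely many solitons. The proof rests on a coercivity inequality for the energy flux, valid without smallness, and on a rigidity property of the large scale limit of the solution.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the asymptotic behavior of localized solutions to the Zakharov-Kuznetsov equation
\begin{equation}\label{ZK}
\pt_tu+\pt_x(\Delta u+u^2)=0,\qquad u(0)=u_0,
\end{equation}
where $u$ is a real valued function of $t\in\R$ and $\bx=(x,y)\in\R^2$. The model goes back to the work of Zakharov-Kuznetsov \cite{ZK} on magnetized plasmas, and Lannes-Linares-Saut \cite{LLS} obtained it as a limit of the Euler-Poisson system. The flow preserves $\int u$, the mass $\int u^2$ and the energy
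\[
E[u]=\int e[u],\qquad e[u]=\tfrac12|\nabla u|^2-\tfrac13u^3 .
\]
Let $Q$ be the positive radial solution in $H^1$ of $\Delta Q-Q+Q^2=0$, and let $Q_c=cQ(\sqrt c\,\cdot)$. The solitons of (\ref{ZK}) are the waves $Q_c(x-ct,y)$ with $c>0$. They satisfy $\int Q_c=\int Q$ and $E[Q_c]<0$.

Let us recall what is known. Global well-posedness is due to Faminskii \cite{F} in $H^1$ and to Kinoshita \cite{K} in $L^2$. C\^ote-Valet \cite{CV} showed that the higher Sobolev norms grow at most polynomially. C\^ote-Mu\~noz-Pilod-Simpson \cite{CMPS} proved that for given $\beta>0$, a solution sufficiently close to a soliton converges to a soliton in $H^1(x>\beta t)$. Pilod-Valet \cite{PV} extended this to finite sums of solitons, and Valet \cite{V} constructed pure multi-solitons.

Less is known about the radiation. Let $V(t)=e^{-t\pt_x\Delta}$. For the cubic nonlinearity, small data scattering was proved by Anjolras \cite{A} and Correia-Kinoshita \cite{CK}. For (\ref{ZK}), Segata \cite{S} constructed solutions which scatter to a prescribed small free wave, and conjectured that small solutions of the Cauchy problem scatter. For data of any size, Klein-Roudenko-Stoilov \cite[Conjecture 1]{KRS} conjectured on numerical grounds that smooth localized solutions decompose into solitons and radiation. For the KdV equation, rapidly decaying data produce finitely many solitons, and their speeds are distinct (see \cite{ES}). The corresponding statement for (\ref{ZK}), with a free wave as radiation, is
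\begin{equation}\label{res}
\|u(t)-S(t)-V(t)u_+\|_{L^2}\to0\qquad(t\to\infty),
\end{equation}
where $u_+\in L^2$, $J\ge0$, $\rho_j\in C^1([0,\infty);\R^2)$ and
\begin{equation}\label{S}
S(t)=\sum_{j=1}^JQ_{c_j}(\cdot-\rho_j(t)),\qquad c_1>\dots>c_J>0,\qquad \rho_j'(t)\to(c_j,0).
\end{equation}

We show that (\ref{res}) never holds with $u_+\ne0$ for localized data. Let
\[
X=\{f\in\mathcal S(\R^2)\ ;\ e^{\alpha x}f\in L^2\ \text{for some }\alpha>0\}.
\]
This class contains $C_0^\infty$, the Gaussians and the solitons. The main theorem needs convergence to the solitons only in the regions $x>\beta t$, and assumes no rate.

\begin{thm}\label{main}
Let $u$ be the solution to (\ref{ZK}) with $u_0\in X$. Assume that for some $S$ as in (\ref{S}),
\begin{equation}\label{R}
\lim_{t\to\infty}\|u(t)-S(t)\|_{L^2(x>\beta t)}=0\qquad\text{for every }\beta>0 .
\end{equation}

\noindent
(i) If $V(-t)u(t)$ converges weakly in $L^2$ as $t\to\infty$, then the limit is zero.

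\noindent
(ii) We have $\int u_0\le J\int Q$. Equality holds if and only if $\|u(t)-S(t)\|_{L^2(\R^2)}\to0$, and in that case $\|u(t)-S(t)\|_{H^1(\R^2)}\to0$.
\end{thm}

\begin{cor}\label{cor}
If $u_0\in X$ and (\ref{res}) holds, then $u_+=0$ and $\int u_0=J\int Q$. In particular, (\ref{res}) fails for every choice of $S$ and $u_+$ if $u_0\in X\setminus\{0\}$ satisfies one of the conditions
\[
\int u_0\notin\Big\{n\int Q\ ;\ n=1,2,\dots\Big\},\qquad E[u_0]\ge0 .
\]
\end{cor}

Thus if a localized solution resolves into solitons with distinct speeds and a nonzero free wave, the number of solitons is infinite. Corollary \ref{cor} applies, for instance, to the data $0.9Q$ and $1.1Q$ simulated in \cite{KRS}. By Theorem \ref{main} (ii), the convergence to one soliton proved in \cite{CMPS} cannot hold for all $\beta>0$ when $u_0\in X$ and $\int u_0>\int Q$, however close $u_0$ is to $Q$. The special case $J=0$ shows that the range of the wave operator of \cite{S} meets $X$ only at $0$.

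\begin{rem}
We do not prove that the additional slow structures converge to solitons, and we do not treat several solitons with the same limiting speed. For $J\ge1$ we use the linear Liouville theorem of \cite{CMPS}, whose published proof relies on the numerically evaluated sign of one integral. The computations in the present paper are exact.
\end{rem}

We now describe the proof. Heuristically, outgoing radiation leaves behind the field $-\pt_x\int u^2dt$, which has size $|\bx|^{-2}$ at distance $|\bx|$. This is the amplitude of a soliton of width $|\bx|$, so the radiation acts critically at every large scale. The rigorous argument has three steps.

First, we show that (\ref{R}) forces exponential convergence to the solitons, in the weighted norms of Pego-Weinstein \cite{PW}. We can then cut the solitons off, and the remainder $r$ solves (\ref{ZK}) up to an exponentially small error.

Second, we bound $r$ at large scales. The main difficulty is that no scale invariant norm of $r$ is known to be bounded. We use the energy flux through vertical lines, for which we prove
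\begin{equation}\label{flux}
\int(u^2+\Delta u)(u^2+3u_{xx}+u_{yy})\gtrsim\int(u^4+|\nabla^2u|^2)
\end{equation}
for functions of any size and sign. Positivity of an energy current was used by Tao \cite{T} for the defocusing generalized KdV equation. In the focusing case, the monotonicity formulas of Martel-Merle \cite{MM} and of \cite{CMPS} need smallness near the line. Inequality (\ref{flux}) and the test function method of Mitidieri-Pohozaev \cite{MP} give
\[
\int_0^{R^3}\!\!\int_{|\bx|<R}r^2\,d\bx\,dt\lesssim R .
\]

Third, this bound lets us pass to an averaged large scale limit. We test the limit against a nonnegative free solution built from the square of the Airy function. We find that the limit of $r^2$ is carried by the $x$-axis, which is impossible for a nonzero free wave.

We fix some notation. We write $k=(\xi,\eta)$, $\omega(k)=\xi|k|^2$ and $\cL=\pt_t+\pt_x\Delta$, so that $V(t)=e^{it\omega(D)}$. As in \cite{GH,S} we also use the variables
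\[
x_{1,2}=2^{-2/3}(x\pm\sqrt3y),\qquad \xi_{1,2}=2^{-1/3}(\xi\pm\eta/\sqrt3).
\]
Then $\bx\cdot k=x_1\xi_1+x_2\xi_2$, $\omega=\xi_1^3+\xi_2^3$ and $\cL=\pt_t+\pt_{x_1}^3+\pt_{x_2}^3$. For $z=(t,\bx)$ we put
\[
|z|=(t^2+|\bx|^6)^{1/6},\qquad \lambda\cdot z=(\lambda^3t,\lambda\bx),\qquad \Gamma=\{z\ ;\ t=y=0\}.
\]
We write $A\lesssim B$ for $A\le CB$.

Section 2 contains the linear estimates and the rigidity lemma. Section 3 proves (\ref{flux}) and its consequences. Section 4 removes the solitons, and Section 5 completes the proof.

\section{Linear Estimates and Rigidity}

We begin with four classical facts.

\begin{lem}\label{lemL}
(i) $\||\pt_{x_1}|^{1/2}|\pt_{x_2}|^{1/2}V(t)f\|_{L^\infty}\lesssim t^{-1}\|f\|_{L^1}$ for $t>0$.

\noindent
(ii) $\sup_{x_1}\|\pt_{x_1}V(t)f\|_{L^2(dt\,dx_2)}\lesssim\|f\|_{L^2}$, and likewise with $x_1$ and $x_2$ exchanged.

\noindent
(iii) If $h\in C_c(\R^2)$, then $V(-t)h(\bx/t)V(t)\to h(-\nabla\omega(D))$ strongly on $L^2$ as $t\to\infty$.

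\noindent
(iv) Let $b_0(\tau)=|\tau|^{-1/2}e^{i\frac\pi4\sgn\tau}$. There is $C>0$ such that for $t>0$, in the sense of tempered distributions,
\[
\int_\R e^{i(s\tau+t\tau^3)}b_0(\tau)\,d\tau=Ct^{-1/6}\Ai\big((12t)^{-1/3}s\big)^2 .
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemL}]
For (i), see \cite[Lemma 2.1]{S}. Part (ii) is Kato's smoothing effect, obtained from the change of variables $\xi_1\mapsto\omega$ and the Plancherel theorem. Part (iii) follows by Fourier inversion and density from
\[
V(-t)e^{ip\cdot\bx/t}V(t)=e^{ip\cdot\bx/t}e^{it(\omega(D)-\omega(D+p/t))}\to e^{-ip\cdot\nabla\omega(D)} .
\]
For (iv), square $\Ai(s)=\frac1{2\pi}\int e^{i(s\tau+\tau^3/3)}d\tau$ and write the two variables of integration as $\tau/2\pm d$. The phase becomes $s\tau+\tau^3/12+\tau d^2$, and the integral of $e^{i\tau d^2}$ in $d$ is $\sqrt\pi\,b_0(\tau)$.
\end{proof}

The next lemma describes the possible large scale limits.

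\begin{lem}\label{rigid}
Let $v\in L^2_{loc}(\R^3)$, and let $\mu\ge v^2dz$ be a Radon measure supported in $\{t\ge0\}$. Assume that $\mu(\lambda\cdot B)=\lambda\mu(B)$ for all Borel sets $B$ and $\lambda>0$, and that
\begin{equation}\label{lim}
\cL v+\pt_x\mu=m\delta_0\qquad\text{in }\mathcal D'(\R^3)
\end{equation}
for some $m\in\R$. Then $v=0$, and $\mu$ is the measure $(m_-1_{x<0}+m_+1_{x>0})dx$ on the line $\Gamma$, where $m_+-m_-=m$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{rigid}]
By homogeneity, $\mu|_\Gamma=(m_-1_{x<0}+m_+1_{x>0})dx$ for some $m_\pm\ge0$, and the $x$-derivative of this measure is $(m_+-m_-)\delta_0$. After subtracting it and changing $m$, we may assume $\mu(\Gamma)=0$. We must then show that $v=0$ and $\mu=0$.

\emph{Step 1. The test functions.} Put $b(k)=b_0(\xi_1)b_0(\xi_2)$ and $P=\bx\cdot k+t\omega(k)$, and define
\[
\varphi_\ep(z)=\int e^{iP}b(k)e^{-\ep^2|k|^2}dk .
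\]
By Lemma \ref{lemL} (iv), for $t>0$ this is the convolution of a Gaussian with
\[
\varphi(z)=Ct^{-1/3}\Ai\big((12t)^{-1/3}x_1\big)^2\Ai\big((12t)^{-1/3}x_2\big)^2 .
\]
Hence $\varphi_\ep\ge0$ for $t\ge0$, and $\varphi_\ep\to\varphi$ pointwise for $t>0$ as $\ep\to0$.

We construct an approximate primitive of $\varphi_\ep$ in $x$. Let $\kappa\in C_0^\infty(-1,1)$ be even, nonnegative and equal to $1$ near $0$. For $0<\delta<1/4$ put $\kappa_\delta=\kappa(\xi/(\delta\eta))$ and
\[
g_\delta(k)=\frac{(1-\kappa_\delta)b}{i\xi}-\gamma_\delta\frac{\kappa_\delta}{\delta|k|^2}.
\]
This function is homogeneous of degree $-2$, and $|g_\delta|\lesssim_\delta|k|^{-1}|\xi_1\xi_2|^{-1/2}$. We choose the constant $\gamma_\delta$ so that $g_\delta$ has mean zero on the unit circle. The first term is odd on $\{\xi_1\xi_2<0\}$ and independent of $\delta$ on $\{\xi_1\xi_2>0\}$, so $|\gamma_\delta|\lesssim1$. Let
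\[
\psi_\ep(z)=\int(e^{iP}-1)g_\delta e^{-\ep^2|k|^2}dk=\int(e^{iP}-1_{|k|<1})g_\delta e^{-\ep^2|k|^2}dk .
\]
Then $\psi_\ep$ is smooth, $\psi_\ep(0)=0$, $\cL\psi_\ep=0$ and $\pt_x\psi_\ep=\varphi_\ep-\varphi_\ep^\delta$, where
\[
\varphi_\ep^\delta(z)=\int e^{iP}\kappa_\delta\Big(b+\frac{i\gamma_\delta\xi}{\delta|k|^2}\Big)e^{-\ep^2|k|^2}dk .
\]
Take a nonnegative $\chi\in C_0^\infty(\{|z|<2\})$ with $\chi=1$ for $|z|\le1$. Testing (\ref{lim}) with $\chi\psi_\ep$ gives
\begin{equation}\label{test}
\int\chi\varphi_\ep\,d\mu=\int\chi\varphi_\ep^\delta\,d\mu-\int\psi_\ep\pt_x\chi\,d\mu-\int v\,[\cL,\chi]\psi_\ep\,dz .
\end{equation}

\emph{Step 2. The last two terms.} Put $\Lambda=\log(1/\ep)$. We show that for fixed $\delta$ these terms are $o(\Lambda)$ as $\ep\to0$.

The frequencies $|k|<1$ contribute to $\psi_\ep$ a function whose derivatives of all orders are locally bounded, uniformly in $\ep$. The other frequencies contribute
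\[
\int_{S^1}g_\delta(\theta)\int_1^\infty e^{i(\lambda\bx\cdot\theta+\lambda^3t\omega(\theta))}e^{-\ep^2\lambda^2}\frac{d\lambda}\lambda\,d\theta .
\]
The inner integral is $O(\Lambda)$. If $z\ne0$, then for almost every $\theta$ the phase is a nonconstant polynomial in $\lambda$, and the inner integral stays bounded as $\ep\to0$. Since $g_\delta\in L^1(S^1)$, it follows that $\psi_\ep/\Lambda$ is locally bounded and tends to zero at every $z\neq0$. Hence $\int\psi_\ep\pt_x\chi\,d\mu=o(\Lambda)$, and $[\cL,\chi]\psi_\ep/\Lambda\to0$ in $\mathcal D'$.

Since $v\in L^2_{loc}$, it remains to prove $\|[\cL,\chi]\psi_\ep\|_{L^2}\lesssim_\delta\Lambda$. The commutator involves only $\pt_{x_j}^n\psi_\ep$ with $n\le2$. The frequencies with $|k|\ge1$ and $\min(|\xi_1|,|\xi_2|)<\ep^6$ contribute $O(\ep^{3/2})$ to these functions in $L^\infty$. Let $\hat F$ be the restriction of $g_\delta e^{-\ep^2|k|^2}$ to the remaining frequencies with $|k|\ge1$. Then
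\[
\|F\|_{H^1}^2\lesssim_\delta\Big(\int_{|s|>\ep^6}e^{-c\ep^2s^2}\frac{ds}{|s|}\Big)^2\lesssim\Lambda^2 .
\]
Unitarity gives the bound for $n\le1$, and Lemma \ref{lemL} (ii) gives it for $n=2$.

\emph{Step 3. The term $\varphi_\ep^\delta$.} In this step the constants are independent of $\ep$ and $\delta$. Decompose $\varphi_\ep^\delta=\sum_\lambda I_\lambda$ into smooth dyadic pieces with $|k|\sim\lambda$. The amplitude of $I_\lambda$ is supported where $|\xi|\lesssim\delta\lambda$ and $|\xi_1|\sim|\xi_2|\sim\lambda$. Its derivatives $\pt_\xi^i\pt_\eta^j$ are $O(\lambda^{-1}(\delta\lambda)^{-i}\lambda^{-j})$. The trivial bound and Lemma \ref{lemL} (i) give
\[
|I_\lambda|\lesssim\min(\delta\lambda,\ t^{-1}\lambda^{-2}).
\]
Integration by parts gives
\[
|I_\lambda|\lesssim\frac{\delta\lambda}{(1+\delta\lambda|\bx|)^2}\quad\text{if }t\lambda^2\ll|\bx|,\qquad
|I_\lambda|\lesssim\frac{\delta\lambda}{(1+\lambda|y|)^2}\quad\text{if }t=0 .
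\]
Summing in $\lambda$, we obtain $|\varphi_\ep^\delta|\lesssim\Phi_\delta$, where
\[
\Phi_\delta(z)=\begin{cases}\min(|z|^{-1},\delta^{2/3}t^{-1/3}),&t>0,\\ \min(|z|^{-1},\delta|y|^{-1}),&t=0.\end{cases}
\]
Also $|\varphi_\ep^\delta|\lesssim\ep^{-1}$, which we use for $|z|<\ep$. Let $\Sigma=\{1/2\le|z|<1\}$. By the homogeneity of $\mu$ and $\Phi_\delta$,
\begin{equation}\label{diag}
\int\chi|\varphi_\ep^\delta|\,d\mu\lesssim1+\Lambda\int_\Sigma\Phi_\delta\,d\mu .
\end{equation}

\emph{Step 4. Conclusion.} Since $\varphi_\ep\ge0$ and $\varphi_\ep(\lambda\cdot z)=\lambda^{-1}\varphi_{\ep/\lambda}(z)$, we have
\[
\int\chi\varphi_\ep\,d\mu\ge\sum_{1\le2^j\le\ep^{-1/2}}\int_\Sigma\varphi_{2^j\ep}\,d\mu .
\]
Divide (\ref{test}) by $\Lambda$ and let $\ep\to0$. Fatou's lemma, Step 2 and (\ref{diag}) yield
\[
\int_{\Sigma\cap\{t>0\}}\varphi\,d\mu\lesssim\int_\Sigma\Phi_\delta\,d\mu .
\]
As $\delta\to0$, $\Phi_\delta$ tends to zero boundedly on $\Sigma\setminus\Gamma$, and $\mu(\Gamma)=0$. So the left hand side vanishes, and $\int_{t>0}\varphi\,d\mu=0$ by homogeneity. Since $\varphi>0$ almost everywhere and $v^2dz\le\mu$, we get $v=0$.

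Now (\ref{lim}) shows that $\mu=dx\otimes\nu$ outside $\Gamma$, where $\nu$ is a measure in $(t,y)\neq(0,0)$. This measure is invariant under $(t,y)\mapsto(\lambda^3t,\lambda y)$ and finite on bounded sets. Hence $\nu=0$.
\end{proof}

\section{Energy Flux Estimates}

We prove (\ref{flux}) in a pointwise form, which is easy to localize. Put
\[
N[u]=u^4+|\nabla u|^{8/3}+|\nabla^2u|^2 .
\]

\begin{lem}\label{key}
There are $c_0,C>0$ with the following property. For every real $u\in C^\infty(\R^2)$ there is a locally Lipschitz vector field $\Theta$ such that $|\Theta|\le CN[u]^{7/8}$ and
\begin{equation}\label{key1}
(u^2+\Delta u)(u^2+3u_{xx}+u_{yy})\ge c_0N[u]+\dv\Theta\qquad\text{a.e.}
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{key}]
The notation of this proof is local, and all decimal numbers are exact.

\emph{Step 1. Reduction.} Rescale $x$ so that $u_{xx}$ is replaced by $u_{xx}/\sqrt3$. In the new variables put $T=u_{xx}+u_{yy}$, $D=u_{xx}-u_{yy}$, $S=2u_{xy}$ and
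\[
F_\delta=(u^2+T)^2+\delta\{2u^2(T+D)+S^2\}.
\]
The left hand side of (\ref{key1}) becomes $F_{\delta_0}+\delta_0(T^2-D^2-S^2)$, where $\delta_0=1/\sqrt3-1/2$. The quantity
\[
T^2-D^2-S^2=4\pt_x(u_xu_{yy})-4\pt_y(u_xu_{xy})
\]
is a divergence of the allowed type. Let $\delta=0.0775$, so that $\delta>\delta_0$. Since $F_0\ge0$, we have $F_{\delta_0}\ge(\delta_0/\delta)F_\delta$. It therefore suffices to find a locally Lipschitz $\Phi$ with $|\Phi|\lesssim N[u]^{7/8}$ and
\begin{equation}\label{G}
G:=F_\delta-\tfrac18(T^2-D^2-S^2)-\dv\Phi\gtrsim N[u].
\end{equation}

\emph{Step 2. The vector field.} Write $p=\nabla u=\sqrt\sigma(\cos\theta,\sin\theta)$ and
\[
\bar p=\sqrt\sigma(\cos\theta,-\sin\theta),\qquad p^*=\sqrt\sigma(\cos3\theta,-\sin3\theta).
\]
There are unique $a,b\ge0$ with
\[
u=a-b,\qquad\sigma=12a^2b,
\]
because $a^2(a-u)$ increases from $0$ to $\infty$ on $a\ge\max(u,0)$. By homogeneity, $(a+b)^4\sim u^4+|p|^{8/3}$. We define
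\begin{gather*}
\Phi=\phi_0\,p+\phi_2\,\bar p-\phi_4\,p^*,\\
\phi_0=0.31u^2+3.5ab+1.5b^2,\qquad\phi_2=0.05u^2,\qquad\phi_4=0.2ab .
\end{gather*}
Clearly $|\Phi|\lesssim N[u]^{7/8}$.

Suppose that $p\ne0$, and put $s=b/a$ and $m=1+2s$. For a function $\phi(u,\sigma)$ write $\dot\phi=\sigma\pt_\sigma\phi$. Then $\pt_ua=1/m$, $\pt_ub=-2s/m$ and $\dot a=\dot b=b/m$. At $a=1$ this gives
\[
\begin{array}{c|ccc}
\phi&m\phi&m\pt_u\phi&m\dot\phi\\ \hline
u^2&W:=1-3s^2+2s^3&2+2s-4s^2&0\\
ab&s+2s^2&-s&s+s^2\\
b^2&s^2+2s^3&-4s^2&2s^2
\end{array}
\]
By homogeneity, $|\pt_u\phi_j|\lesssim a+b$ and $|\phi_j|+|\dot\phi_j|\lesssim(a+b)^2$. Hence $\Phi$ is a locally Lipschitz function of $(u,p)$ which vanishes for $p=0$. Almost everywhere on $\{\nabla u=0\}$ we have $\nabla^2u=0$ and $\dv\Phi=0$, so (\ref{G}) holds there. From now on $p\ne0$.

Put $C_2=\cos2\theta$, $S_2=\sin2\theta$ and $C_4=\cos4\theta$. The chain rule gives
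\begin{align*}
\dv(\phi_0p)&=\sigma\pt_u\phi_0+(\phi_0+\dot\phi_0)T+\dot\phi_0(C_2D+S_2S),\\
\dv(\phi_2\bar p)&=\sigma C_2\pt_u\phi_2+\phi_2D,\\
\dv(\phi_4p^*)&=\sigma C_4\pt_u\phi_4+(\dot\phi_4-\phi_4)C_4T+(2\phi_4+\dot\phi_4)(C_2D-S_2S).
\end{align*}
Thus
\begin{equation}\label{G2}
G=G_0+G_TT+G_DD+G_SS+\tfrac78T^2+\tfrac18D^2+0.2025S^2,
\end{equation}
where the coefficients depend only on $(u,p)$ and satisfy
\begin{equation}\label{G3}
|G_0|^{1/2}+|G_T|+|G_D|+|G_S|\lesssim(a+b)^2 .
\end{equation}
The substitution $(u,p,\nabla^2u)\mapsto(\lambda u,\lambda^{3/2}p,\lambda^2\nabla^2u)$ multiplies $G$ by $\lambda^4$. So we may assume $a=1$ and $\sigma=12s$. From the table,
\begin{align*}
mG_T&=1.845-7s-20.535s^2+0.69s^3-0.2C_4s^2,\\
mG_D&=0.105W-C_2(2.9s+5.5s^2),\\
mG_S&=-S_2(4.1s+7.5s^2),\\
m^2G_0&=W^2-7.44s+19.68s^2+156s^3+173.76s^4\\
&\qquad+C_2(-1.2s-3.6s^2+4.8s^4)-C_4(2.4s^2+4.8s^3).
\end{align*}

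\emph{Step 3. Positivity.} Complete the squares in (\ref{G2}). Since $2/7<0.286$ and $1/0.81<1.24$,
\[
G\ge G_0-0.286G_T^2-2G_D^2-1.24G_S^2 .
\]
We expand, using $2C_2^2=1+C_4$, $2S_2^2=1-C_4$ and $C_4^2\le1$. The result is
\[
m^2G\ge P_0(s)+C_2P_1(s)+C_4P_2(s),
\]
where the polynomials have the following coefficients.
\[
\begin{array}{c|rrr}
&P_0&P_1&P_2\\ \hline
1&0.00439885&0&0\\
s&-0.05262&0.018&0\\
s^2&2.6375069&-1.29&-0.176732\\
s^3&6.9314754&-3.654&0.6292\\
s^4&-0.41439035&0.306&2.275796\\
s^5&-3.6306462&4.62&0.078936\\
s^6&3.7756354&0&0
\end{array}
\]
Let $\tilde P_2$ be $P_2$ with its coefficients replaced by their absolute values, and put $P_\pm=P_0\pm P_1-\tilde P_2$. Then $m^2G\ge\min(P_+,P_-)$. Comparing coefficients, we find for $s\ge0$
\begin{align*}
P_+&\ge(0.004-0.04s+1.1s^2)+s^3(2.6-2.4s+0.9s^2)+3.7s^6,\\
P_-&\ge(0.004-0.08s+2s^2)+s^2(3s-5)^2(0.058+0.466s+0.418s^2)+0.01s^6 .
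\end{align*}
The two quadratics in the first line and the first quadratic in the second line have negative discriminants. Hence $P_\pm\gtrsim(1+s)^6$, that is, $G\gtrsim(a+b)^4$. On the other hand, (\ref{G2}) and (\ref{G3}) give $G\ge c|\nabla^2u|^2-C(a+b)^4$. A convex combination of these two bounds proves (\ref{G}).
\end{proof}

We call $r\in C^1([0,\infty);\mathcal S(\R^2))$ an \emph{approximate solution} if it is bounded in $H^1$, each Schwartz seminorm of $r(t)$ grows at most polynomially, and each Schwartz seminorm of
\[
f(t):=\cL r+\pt_x(r^2)
\]
decays exponentially.

\begin{lem}\label{mor}
Let $r$ be an approximate solution such that $\|r(t)\|_{L^2(x>\beta t)}\to0$ for every $\beta>0$. Then for all $R\ge1$,
\begin{align}
\int_0^{R^3}\!\!\int_{|y|<R}\int_{5R/2}^{3R}r^4\,dx\,dy\,dt&\lesssim R^{-3},\label{m1}\\
\int_{t>0,\ |z|<R}r^2\,dz&\lesssim R.\label{m2}
\end{align}
\end{lem}

\begin{proof}[Proof of Lemma \ref{mor}]
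\emph{Step 1. A local energy inequality.} Let $w=\Delta r+r^2$. For a smooth weight $g(t,\bx)$, integration by parts gives
\begin{align}\label{en}
\frac d{dt}\int g\,e[r]&=-\frac12\int g_x\,w(w+2r_{xx})+\int g_t\,e[r]\\
&\quad-\int w(g_yr_{xy}+\nabla g_x\cdot\nabla r)-\int f(gw+\nabla g\cdot\nabla r).\nonumber
\end{align}
Take $\theta\in C_0^\infty(1,4)$ with $0\le\theta\le1$, nondecreasing on $(1,2)$ and equal to $1$ on $[2,3]$. For a small constant $\nu\in(0,1)$, let
\[
\ell=\ell_R=(R^6+t^2+\nu^6y^6)^{1/6},\qquad g=g^R=\int_{-\infty}^{x/\ell}\theta(s)^8ds .
\]
We have $|\ell_y|\le\nu$ and $|\ell_t|\le\ell^{-2}$. Therefore, with $\theta=\theta(x/\ell)$,
\[
g_x=\theta^8\ell^{-1},\qquad|g_y|\le4\nu g_x,\qquad|g_t|\lesssim\theta^8\ell^{-3},\qquad|\nabla g_x|\lesssim\theta^7\ell^{-2}.
\]
Apply Lemma \ref{key} to the first term of (\ref{en}), and integrate the term with $\dv\Theta$ by parts. With $N=N[r]$, the first three terms of (\ref{en}) are at most
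\[
-\Big(\frac{c_0}2-C\nu\Big)\int g_xN+C\int\big(\theta^8\ell^{-3}N^{3/4}+\theta^7\ell^{-2}N^{7/8}\big).
\]
Fix $\nu$ small. By Young's inequality this is bounded by $-c\int g_xN+C\int_{\ell<x<4\ell}\ell^{-9}$, and
\[
\int_0^\infty\!\!\int_{\ell<x<4\ell}\ell^{-9}\,d\bx\,dt\lesssim\int_0^\infty(R^3+t)^{-7/3}dt\lesssim R^{-4}.
\]
Since $g$ is supported in $x>R$, the time integral of the term with $f$ is $O(R^{-4})$, and so is the initial value of $\int g\,e[r]$. Hence for all $T>0$,
\begin{equation}\label{m3}
\int_0^T\!\!\int g^R_x\,r^4\lesssim R^{-4}+\int g^R(T)|r(T)|^3 .
\end{equation}

\emph{Step 2. The term at time $T$.} By the $H^1$ bound, (\ref{m3}) first gives
\begin{equation}\label{m4}
\sup_{R\ge1}\int_0^\infty\!\!\int g_x^R\,r^4<\infty .
\end{equation}
Fix $R$ and $\beta>0$. If $x\le3\ell_R$, then $g^R\le2\ell_Rg^R_x\le2xg_x^R$. If $x\ge3\ell_R$ and $x/3\le R'\le x/2.2$, then $2\le x/\ell_{R'}\le3$, and so $g_x^{R'}\ge2/x$. Consequently, for $x\le2\beta T$ and $T$ large,
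\[
g^R\lesssim\beta Tg_x^R+\int_R^{2\beta T}g_x^{R'}dR' .
\]
By (\ref{m4}),
\[
\int_T^{2T}\!\!\int_{x<\beta t}g^Rr^4\lesssim\beta T,
\]
with a constant independent of $\beta$. By the Cauchy-Schwarz inequality, $\int_{x<\beta t}g^R|r|^3\lesssim\beta^{1/2}$ along a sequence of times tending to infinity. Also $\int_{x>\beta t}|r|^3\to0$, by the assumption and the $H^1$ bound. Since $\beta$ is arbitrary,
\[
\liminf_{T\to\infty}\int g^R(T)|r(T)|^3=0 .
\]
Thus (\ref{m3}) gives $\int_0^\infty\!\int g_x^Rr^4\lesssim R^{-4}$. On the domain of integration in (\ref{m1}) we have $R\le\ell\le3^{1/6}R$ and $2\le x/\ell\le3$. This proves (\ref{m1}).

\emph{Step 3. Proof of (\ref{m2}).} Let $h\in C^6(\R)$ satisfy $h(s)=(s+2)_+^7$ for $s\le5/2$ and $h(s)=0$ for $s\ge3$. Let $\zeta\in C_0^\infty((-1,1)^2)$ be equal to $1$ on $[-\frac12,\frac12]^2$. For $\psi=h(x/R)\zeta(t/R^3,y/R)^4$, the equation gives
\begin{equation}\label{m5}
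\int_{t>0}(r^2\psi_x+r\cL\psi)\,dz=-\int r(0)\psi(0)\,d\bx-\int_{t>0}f\psi\,dz=O(1).
\end{equation}
The support of $\psi$ has volume $O(R^5)$. On its part with $x\ge5R/2$, (\ref{m1}) yields $\int r^2\lesssim R$ and $\int|r|\lesssim R^3$. So this part contributes $O(1)$ to (\ref{m5}).

For $x\le5R/2$ we have $\psi_x\ge0$ and $|\cL\psi|\lesssim R^{-5/2}\psi_x^{1/2}$. Hence $I=\int_{t>0,\,x\le5R/2}r^2\psi_x$ satisfies $I\lesssim1+I^{1/2}$, and so $I\lesssim1$. Since $\psi_x\gtrsim R^{-1}$ for $|z|\le R/2$, we obtain (\ref{m2}).
\end{proof}

\section{Estimates near the Solitons}

For $\alpha>0$, let $L^2_\alpha$ and $H^n_\alpha$ be the spaces with norms $\|h\|_\alpha=\|e^{\alpha x}h\|_{L^2}$ and $\|e^{\alpha x}h\|_{H^n}$. Fix $c>0$ and put
\[
L=-\Delta+c-2Q_c,\qquad\mathcal N=\operatorname{span}\{\pt_xQ_c,\pt_yQ_c,\pt_cQ_c\}.
\]
We use the following known facts.

\begin{itemize}
\item[(a)] (Weinstein \cite{W}; see also \cite{CMPS}.) We have $\ker L=\operatorname{span}\{\pt_xQ_c,\pt_yQ_c\}$, $L\pt_cQ_c=-Q_c$ and $(\pt_cQ_c,Q_c)>0$. If $h\in H^1$ and $(h,Q_c)=0$, then $(Lh,h)\ge0$, with equality only for $h\in\ker L$.
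\item[(b)] (\cite[Theorem 1.3]{CMPS}.) Let $h\in C(\R;H^1)$ solve $\pt_th=\pt_xLh$, and assume that $\int h(t,x,y)^2dy\lesssim e^{-\sigma|x|}$ for some $\sigma>0$ and all $t,x$. Then $h$ is a time independent element of $\ker L$.
\end{itemize}

The symbol of $e^{\alpha x}\pt_x(c-\Delta)e^{-\alpha x}$ has real part $-\alpha(3\xi^2+\eta^2+c-\alpha^2)$. So for $\alpha^2<c$ there is $\kappa>0$ such that
\begin{equation}\label{par}
\re(\pt_x(c-\Delta)h,h)_{L^2_\alpha}\le-\kappa\|h\|_{H^1_\alpha}^2 .
\end{equation}
It follows that $\pt_xL$ generates a smoothing semigroup $U(t)$ on $L^2_\alpha$. Moreover, solutions of $\pt_th=\pt_xLh+\pt_xF+f$ on $[0,T]$ satisfy
\begin{equation}\label{par2}
\|h\|_{L^\infty_tL^2_\alpha}+\|h\|_{L^2_tH^1_\alpha}\lesssim_T\|h(0)\|_\alpha+\|F\|_{L^2_tL^2_\alpha}+\|f\|_{L^2_tL^2_\alpha}.
\end{equation}

\begin{lem}\label{semi}
For every sufficiently small $\alpha>0$, there are $\gamma>0$ and a bounded projection $\Pi$ of $L^2_\alpha$ onto $\mathcal N$ such that $\|(1-\Pi)U(t)h\|_\alpha\lesssim e^{-\gamma t}\|h\|_\alpha$ for $t\ge0$.
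\end{lem}

\begin{proof}[Proof of Lemma \ref{semi}]
By (\ref{par2}), the Aubin-Lions lemma and the decay of $Q_c$, the map $h\mapsto Q_cU(\cdot)h$ is compact from $L^2_\alpha$ to $L^2(0,1;L^2_\alpha)$. By Duhamel's formula, $U(1)$ is a compact perturbation of $e^{\pt_x(c-\Delta)}$, which has norm less than $1$. So the spectral subspace $Y$ of $U(1)$ for the spectrum outside the open unit disc has finite dimension, and $U(t)$ decays exponentially on the complementary spectral subspace. The space $Y$ lies in every $H^n_\alpha$, and it is spanned by generalized eigenfunctions of $\pt_xL$ with $\re\lambda\ge0$. We show that $Y=\mathcal N$.

Let $0\ne h\in Y$ satisfy $\pt_xLh=\lambda h$, and let $\Psi=1+\tanh(\alpha(x+A))$ with $A>0$. For real solutions of $\pt_tq=\pt_xLq$ we have
\[
\frac d{dt}\int\Psi\{|\nabla q|^2+(c-2Q_c)q^2\}=-\int\Psi'(Lq)^2+2\int(\Psi'q_x)_xLq .
\]
Put $\tilde q=\sqrt{\Psi'}q$. The terms without $Q_c$ on the right hand side are equal to
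\[
-\|(c-\Delta)\tilde q\|_{L^2}^2-2\|\nabla\tilde q_x\|_{L^2}^2-2c\|\tilde q_x\|_{L^2}^2+O(\alpha)\|\tilde q\|_{H^2}^2 .
\]
The other terms are $O(e^{-2\alpha A}\|q\|^2_{H^2_\alpha})$, because $\Psi'Q_c\lesssim e^{-2\alpha A}e^{2\alpha x}$ for small $\alpha$. Applying this to the real and imaginary parts of $e^{\lambda t}h$, we get for some $\kappa'>0$
\begin{equation}\label{eig}
2\re\lambda\int\Psi\{|\nabla h|^2+(c-2Q_c)|h|^2\}+\kappa'\|\sqrt{\Psi'}h\|_{H^2}^2\le Ce^{-2\alpha A}.
\end{equation}

Suppose that $\re\lambda>0$. Letting $A\to\infty$ gives $h\in H^1$ and $(Lh,h)\le0$. Also $\lambda(h,Q_c)=-(h,L\pt_xQ_c)=0$. By (a), $Lh=0$, a contradiction. Hence $\re\lambda=0$. Now (\ref{eig}), the bound in $H^1_\alpha$ and the trace inequality give $\int|h|^2dy\lesssim e^{-2\alpha|x|}$. By (b), $\lambda=0$ and $h\in\ker L$.

It remains to show that $h\in Y$ and $\pt_xLh\in\mathcal N$ imply $h\in\mathcal N$. Write
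\[
\pt_xLh=a_1\pt_xQ_c+a_2\pt_yQ_c+a_3\pt_cQ_c .
\]
Pairing with $Q_c$ gives $a_3=0$. Hence $Lh=a_1Q_c-a_2\int_x^\infty\pt_yQ_c\,dx'$. Pairing with $\pt_yQ_c$ gives $a_2\int(\int\pt_yQ_c\,dx)^2dy=0$, so $a_2=0$. Then $h+a_1\pt_cQ_c$ is an element of $Y$ annihilated by $\pt_xL$, and so it belongs to $\ker L$.
\end{proof}

\begin{lem}\label{cut}
Under the assumptions of Theorem \ref{main}, there is an approximate solution $r$ such that $u(t)-S(t)-r(t)\to0$ in $H^1\cap L^1$ as $t\to\infty$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{cut}]
\emph{Step 1. Preliminaries.} The solution is bounded in $H^1$, and its $H^n$ norms grow at most polynomially by \cite{CV}. The weighted mass identity and interpolation give
\begin{align*}
\frac d{dt}\|\langle\bx\rangle^nu\|_{L^2}^2&\lesssim(1+\|u\|_{L^\infty})\int\langle\bx\rangle^{2n-1}(u^2+|\nabla u|^2)\\
&\lesssim(1+\|u\|_{L^\infty})\|u\|_{H^{2n}}^{1/n}\|\langle\bx\rangle^nu\|_{L^2}^{2-1/n}.
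\end{align*}
So all Schwartz seminorms of $u(t)$ grow at most polynomially. We shall use repeatedly that, for a family with this property, exponential decay in $L^2$ implies exponential decay of every Schwartz seminorm. This follows by interpolation. If $J=0$ we take $r=u$, so let $J\ge1$.

Let $\chi\in C^\infty(\R)$ be equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$, and put $u^\sigma=\chi(x-\sigma t)u$. We call $\sigma$ \emph{good} if $\|u(t)\|_{L^2(|x-\sigma t|<2)}$ decays exponentially. The error $\cL u^\sigma+\pt_x((u^\sigma)^2)$ is supported in $|x-\sigma t|\le1$. Hence $u^\sigma$ is an approximate solution when $\sigma$ is good.

Take $\alpha_0>0$ with $u_0\in L^2_{\alpha_0}$. Kato's weighted estimate, justified as usual by truncating the weight, and the Gagliardo-Nirenberg inequality give
\[
\frac d{dt}\|u\|_{\alpha_0}^2\le-2\alpha_0\|\nabla(e^{\alpha_0x}u)\|_{L^2}^2+C\|u\|_{\alpha_0}^2+C\|u\|_{L^2}\|e^{\alpha_0x}u\|_{L^4}^2\le C\|u\|_{\alpha_0}^2 .
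\]
So a sufficiently large $\sigma_0>c_1$ is good, and $u-u^{\sigma_0}\to0$ in $H^1\cap L^1$.

Put $c_{J+1}=0$. We construct inductively good numbers $\sigma_j\in(c_{j+1},c_j)$ such that
\begin{equation}\label{ind}
u^{\sigma_{j-1}}-u^{\sigma_j}-Q_{c_j}(\cdot-\rho_j)\to0\qquad\text{in }H^1\cap L^1 .
\end{equation}
Then $r=u^{\sigma_J}$ proves the lemma.

\emph{Step 2. Convergence in a weighted norm.} Suppose that $\sigma_{j-1}$ is given, and write $c=c_j$, $\rho=\rho_j$. Choose $\sigma'\in(c_{j+1},c)$ and put $w=u^{\sigma_{j-1}}-u^{\sigma'}$. The error $f=\cL w+\pt_x(w^2)$ consists of an exponentially small part near $x=\sigma_{j-1}t$ and a polynomially bounded part near $x=\sigma't$. Since $\rho(t)=(ct,0)+o(t)$, we can fix $\alpha>0$ so small that Lemma \ref{semi} applies and
\[
\|f(t,\cdot+\rho(t))\|_\alpha\lesssim e^{-\gamma_1t}\qquad\text{for some }\gamma_1>0 .
\]

Let $h(t)=w(t,\cdot+\rho(t))-Q_c$. By (\ref{R}) and the $H^1$ bound, $h(t)\to0$ in $L^2\cap L^4$. Moreover
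\[
\pt_th=\pt_x(c-\Delta)h-\pt_x(2Q_ch+h^2)+(\rho'-(c,0))\cdot\nabla(Q_c+h)+f(t,\cdot+\rho).
\]
We have $\|Q_ch\|_\alpha\lesssim\|h\|_{L^2}$ and $\|h^2\|_\alpha\lesssim\|h\|_{L^4}\|h\|_{H^1_\alpha}$. So (\ref{par}) gives $\frac d{dt}\|h\|_\alpha^2\le-\kappa\|h\|_\alpha^2+o(1)$, and $\|h(t)\|_\alpha\to0$.

\emph{Step 3. Exponential convergence.} Let
\[
d(t)=\min\big\{\|w(t,\cdot+\tilde\rho)-Q_{\tilde c}\|_\alpha\ ;\ |\tilde c-c|+|\tilde\rho-\rho(t)|\le c/2\big\}.
\]
By Step 2, $d(t)\to0$, and the minimizers satisfy $\tilde c\to c$ and $\tilde\rho-\rho(t)\to0$. Fix $T$ with $\|(1-\Pi)U(T)\|\le1/4$. For a minimizer at time $t$, put
\[
q(s)=w(t+s,\cdot+\tilde\rho+(\tilde cs,0))-Q_{\tilde c},\qquad0\le s\le T .
\]
Since $\rho'\to(c,0)$, we have $\sup_s\|q(s)\|_{L^4}=o(1)$ as $t\to\infty$. The function $q$ solves $\pt_sq=\pt_xLq+\pt_xF+\tilde f$, where $\|\tilde f\|_\alpha\lesssim e^{-\gamma_1t}$ and
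\[
F=(\tilde c-c)q-2(Q_{\tilde c}-Q_c)q-q^2,\qquad\|F\|_\alpha=o(1)\|q\|_{H^1_\alpha}.
\]
Apply (\ref{par2}) first to $q$ and then to $q-U(\cdot)q(0)$. This gives
\[
\|q(T)-\Pi U(T)q(0)\|_\alpha\le\big(\tfrac14+o(1)\big)d(t)+Ce^{-\gamma_1t}.
\]
The vector $\Pi U(T)q(0)\in\mathcal N$ has size $O(d(t))$, and $\mathcal N$ is the tangent space at $Q_c$ to the family of solitons. So we can absorb this vector, up to an error $o(d(t))$, by changing the three parameters by $O(d(t))$. The resulting translation changes the weight by a factor $1+o(1)$. Hence for large $t$,
\[
d(t+T)\le\tfrac12d(t)+Ce^{-\gamma_1t},
\]
and $d(t)\lesssim e^{-\gamma_2t}$ for some $\gamma_2>0$.

Choose $\sigma_j\in(\sigma',c)$ with $\alpha(c-\sigma_j)<\gamma_2$. Then $\|w(t)-Q_{\tilde c}(\cdot-\tilde\rho)\|_{L^2(x>\sigma_jt-2)}$ decays exponentially. Since $w=u$ near $x=\sigma_jt$ for large $t$, the number $\sigma_j$ is good. Furthermore, $u^{\sigma_{j-1}}-u^{\sigma_j}-Q_{\tilde c}(\cdot-\tilde\rho)$ decays exponentially in $L^2$, and hence in $H^1\cap L^1$. This proves (\ref{ind}).
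\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $r$ be given by Lemma \ref{cut}, with error $f$, and extend both by zero to $t<0$. By (\ref{R}), Lemma \ref{mor} applies to $r$. Since $\int u$ is conserved and $\int Q_c=\int Q$,
\[
m:=\int r(0)\,d\bx+\int f\,dz=\lim_{t\to\infty}\int r(t)\,d\bx=\int u_0-J\int Q .
\]
Put $r_\lambda(z)=\lambda^2r(\lambda\cdot z)$. As $\lambda\to\infty$,
\[
\cL r_\lambda+\pt_x(r_\lambda^2)=\lambda^2r(0,\lambda\bx)\delta_{t=0}+\lambda^5f(\lambda\cdot z)\to m\delta_0\qquad\text{in }\mathcal D'(\R^3).
\]
By (\ref{m2}), the family $(r_\lambda)_{\lambda\ge1}$ is bounded in $L^2_{loc}$. We average over scales:
\[
v_n=\frac1n\int_1^{e^n}r_\lambda\frac{d\lambda}\lambda,\qquad\mu_n=\frac1n\int_1^{e^n}r_\lambda^2\frac{d\lambda}\lambda\ \ge v_n^2 .
\]
Along a subsequence, $v_n\rightharpoonup v$ in $L^2_{loc}$ and $\mu_ndz\to\mu$ vaguely. The limits satisfy (\ref{lim}) and $v^2dz\le\mu$. A fixed dilation shifts the interval of integration in $\log\lambda$ by a constant, which changes $\mu_n$ by $O(1/n)$ in $L^1_{loc}$. Therefore $\mu(\lambda\cdot B)=\lambda\mu(B)$, and Lemma \ref{rigid} applies.

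By (\ref{m1}) and the Cauchy-Schwarz inequality,
\[
\mu(\{|t|<\tau,\ 5/2<x<3,\ |y|<1\})\lesssim\tau^{1/2}\qquad(0<\tau<1).
\]
Hence $m_+=0$, and
\begin{equation}\label{mu}
\mu=\Big(J\int Q-\int u_0\Big)1_{x<0}\,dx\quad\text{on }\Gamma,\qquad\mu(\R^3\setminus\Gamma)=0 .
\end{equation}

We next bound $\mu$ from below. Let $h\in C_c(\R^2)$ and $\zeta\in C_c(\R)$ be nonnegative, with $\zeta(0)=1$. A change of variables gives
\[
\int\zeta(t)h(\bx)r_\lambda^2\,dz=\int_0^\infty\zeta(s/\lambda^2)\int h(\bx/\lambda)r(\lambda s,\bx)^2d\bx\,ds .
\]
By Fatou's lemma,
\begin{equation}\label{low}
\int\zeta h\,d\mu\ge\int_0^\infty\liminf_{t\to\infty}\int h(s\bx/t)r(t,\bx)^2d\bx\,ds .
\end{equation}

(i) Suppose that $V(-t)u(t)\rightharpoonup u_+$. Since $S(t)$ is bounded in $L^1\cap L^2$, Lemma \ref{lemL} (i) and density give $V(-t)S(t)\rightharpoonup0$. Hence $V(-t)r(t)\rightharpoonup u_+$. Apply Lemma \ref{lemL} (iii) to $\sqrt{h(s\,\cdot)}$, and use the weak lower semicontinuity of the norm. Then (\ref{low}) gives
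\[
\int\zeta h\,d\mu\ge\int_0^\infty\!\!\int h(-s\nabla\omega(k))|\hat u_+(k)|^2dk\,ds .
\]
By (\ref{mu}), the left hand side vanishes whenever $h$ is supported in $\{y\ne0\}$. Since $\pt_\eta\omega=2\xi\eta\ne0$ almost everywhere, we conclude that $u_+=0$.

(ii) Since $\frac d{dt}\|r\|_{L^2}^2=2(f,r)$, the mass of $r(t)$ converges exponentially fast to a limit $M$. By Lemma \ref{cut}, $\|u(t)-S(t)\|_{L^2}^2\to M$.

If $M=0$, then $r(t)$ decays exponentially in $L^2$, and hence in $H^1\cap L^1$. Therefore $m=0$ and $u-S\to0$ in $H^1$.

Suppose that $M>0$. The weighted mass identity and the $H^1$ bound give $\int\langle\bx\rangle r^2\lesssim1+t$. So for large $t$, the disc $|\bx|\le Ct$ contains mass at least $M/2$. Taking $h=1$ near the origin in (\ref{low}), we see that $\mu\ne0$. By (\ref{mu}), $\int u_0<J\int Q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $\pt_\xi\omega\ge0$, Lemma \ref{lemL} (iii) shows that $\|V(t)u_+\|_{L^2(x>\beta t)}\to0$ for every $\beta>0$. So (\ref{res}) implies (\ref{R}), and it also implies $V(-t)u(t)\rightharpoonup u_+$. By Theorem \ref{main} (i), $u_+=0$. By Theorem \ref{main} (ii), $\int u_0=J\int Q$ and $u-S\to0$ in $H^1$. If $u_0\ne0$, conservation of mass gives $J\ge1$, and conservation of energy gives $E[u_0]=\sum_jE[Q_{c_j}]<0$.
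\end{proof}

\end{document}
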